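# The minimum number of points on a K3 surface over a finite field

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $q=p^a$, and let $m(q)$ be the least number of rational points on a K3 surface over $\mathbb F_q$. The Weil conjectures and the existence of an ample class give
$$m(q)\ge w(q):=q^2-20q+1 .$$
Auel–Engel–Kedlaya–Shaikh [AEKS] and, independently, Brandhorst–Takada [BT] proved that $m(q)=0$ if and only if $q\le 11$. Both proofs rely on computer enumeration. To my knowledge, the best previous lower bound for $q\ge13$ is therefore $\max(1,w(q))$. Isolated cases of equality are easy: the quadratic twist of the Fermat sextic double plane over $\mathbb F_{25}$ has $126=w(25)$ points.

We determine $m(q)$ for all but ten prime powers, and we improve the lower bound for each of those ten.

**Theorem A.** *We have $m(q)=q^2-20q+1$ if and only if $q\in\{25,37,43\}$, or $q\ge53$ and $q\neq64$.*

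**Theorem B.** *For the thirteen remaining $q\ge13$, we have*
$$m(27)=244,\qquad m(29)=320,\qquad m(41)=944,$$
*and the following lower bounds.*

| $q$ | 13 | 16 | 17 | 19 | 23 | 31 | 32 | 47 | 49 | 64 |
|---|---|---|---|---|---|---|---|---|---|---|
| previous bound | 1 | 1 | 1 | 1 | 70 | 342 | 385 | 1270 | 1422 | 2817 |
| $m(q)\ge$ | 9 | 17 | 44 | 80 | 154 | 404 | 449 | 1354 | 1506 | 2881 |

These ten bounds are not claimed to be sharp. No computer enumeration is used, so we also obtain a proof by hand that K3 surfaces have rational points when $q\ge13$.

As in [AEKS], [AS] and [BT], we study the $(-1)$-eigenlattice of Frobenius. In Section 3 we bound its determinant with an Eisenstein series in place of linear programming. This bound is sharp in ranks 17, 18 and 19. The constructions use supersingular surfaces and the fact, proved in Section 6, that every rootless even ternary lattice embeds in the Leech lattice.

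## 2. Preliminaries

### Lattices

Lattices are even unless stated otherwise. We write $Q(x)=x^2/2$ and $A_K=K^*/K$. Determinants of $\mathbb Z$-lattices are taken in absolute value. A *root* is a vector of norm 2, and *rootless* means positive definite without roots. We use discriminant forms and gluing as in [Ni].

Put $r_\ell=\dim A_K/\ell A_K$, so that $r_2\equiv\operatorname{rk}K \pmod 2$. Say that $K$ has *type I* if $\gamma^2\in\mathbb Z$ for every $\gamma\in K^*$ with $2\gamma\in K$.

Write $K\otimes\mathbb Z_2=K^0\perp K^1(2)$ with $K^0$ unimodular and $K^1$ integral. Type I means that $K^1$ is even. In that case $d=\det K/2^{r_2}$ is, for positive definite $K$ of rank $k$, the determinant of the even $\mathbb Z_2$-lattice $K^0\perp K^1$. Hence type I implies
$$2\mid d\quad(k\text{ odd}),\qquad (-1)^{k/2}d\equiv0,1 \pmod 4\quad(k\text{ even}).\tag{1}$$

Let $N(R)$ be the Niemeier lattice with root system $R$. If its Coxeter number is $c$, it has $24c$ roots and satisfies Venkov's identity [CS, Ch. 18]
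$$\sum_{r\text{ root}}(r,x)^2=2c\,x^2.\tag{2}$$
The cases $c=2,3,4$ are $A_1^{24}$, $A_2^{12}$ and $A_3^8$. The glue code of $N(A_2^{12})$ is the ternary Golay code, with weights $0,6,9,12$.

We identify $N(A_1^{24})$ with the vectors of $\mathbb Z^{24}$ that reduce to a binary Golay word, with form $\frac12x\cdot y$. The Golay weights are $0,8,12,16,24$. The standard basis of $\mathbb Z^{24}$ is denoted $\varepsilon_i$.

### K3 surfaces

Let $X/\mathbb F_q$ be a K3 surface. Let $\phi$ be Frobenius on $H^2(\overline X,\mathbb Z_\ell(1))$, with eigenvalues $\alpha_1,\dots,\alpha_{22}$. Put
$$e=\#X(\mathbb F_q)-w(q),\qquad \Pi=q\prod_{\alpha_i\ne-1}(1+\alpha_i).$$
Let $K_X$ be the $(-1)$-eigenlattice of $\phi$ in $\operatorname{NS}(\overline X)$, with its form negated. Let $k$ be its rank and $D$ its determinant.

We use the following known facts.

- The Tate conjecture holds, so $k$ is the multiplicity of $-1$. The lattice $K_X$ is rootless [AEKS, §2 and Lemma 4.1].
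- The Artin–Tate formula reads $|\operatorname{Br}X|\det\operatorname{NS}(X)=q\prod_{\alpha_i\neq1}(1-\alpha_i)$, and $|\operatorname{Br}X|$ is a square [LLR].
- By [AS] and [AEKS, Prop. 4.2],
$$D\mid\Pi,\qquad \det\operatorname{NS}(X)\ \Big|\ 2^{\operatorname{rk}\operatorname{NS}(X)}\,q\prod_{\alpha_i\ne\pm1}(1-\alpha_i).\tag{3}$$

Remove the eigenvalues $-1$. Also remove one eigenvalue $1$ if $k$ is odd, and two if $k$ is even. The rest form $t=\lfloor(21-k)/2\rfloor$ pairs $\alpha,\bar\alpha$, and each pair gives a number $x_i=2+\alpha+\bar\alpha\in(0,4]$. The trace formula gives
$$\begin{aligned}k\text{ odd}:&\quad e=q\textstyle\sum x_i,&&\Pi=2q\textstyle\prod x_i,\\ k\text{ even}:&\quad e=2q+q\textstyle\sum x_i,&&\Pi=4q\textstyle\prod x_i.\end{aligned}\tag{4}$$
In particular, $e=0$ if and only if $k=21$.

**Lemma 2.1.** *For $K_X$ we have $r_\ell\le22-k$ whenever $\ell\neq p$. Suppose also that $p$ is odd and $K_X$ has type I.*

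1. *If $k$ is odd, then $r_2<22-k$.*
2. *If $D=\Pi$, then $x^2\equiv0\pmod4$ for all $x\in\operatorname{NS}(X)$.*

*Proof.* Let $H=H^2(\overline X,\mathbb Z_\ell(1))$, and let $M$ be the orthogonal complement of $\ker(1+\phi)$. It has rank $22-k$, and its discriminant form is the $\ell$-part of that of $K_X$. This gives the first claim. Also $(1+\phi)H=(1+\phi)M^*$ is a sublattice of $M$ whose index is the $\ell$-part of $\Pi/D$. Now take $\ell=2$.

(1) If $r_2=22-k$, then $M/2M$ is totally singular. Since $-\phi$ acts trivially on $H/M$, it stabilizes every maximal totally singular subspace of $H\otimes\overline{\mathbb F}_2$ containing $M/2M$. Its Dickson invariant therefore vanishes, so $\det(-\phi)=1$. But $\det(-\phi)=(-1)^k$.

(2) We can write $x=y+\phi y$ with $y\in H$. Then $z=2y-x$ lies in $\ker(1+\phi)$, and $z/2$ lies in its dual. Type I gives $z^2/4\in\mathbb Z_2$. Hence $x^2/4=y^2-z^2/4\in\mathbb Z_2$. ∎

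The next lemma is a quantitative form of the fibration argument of [AEKS, Prop. 5.2] and [BT].

**Lemma 2.2.** *Let $q\in\{13,16\}$. Suppose $\operatorname{NS}(X)$ is a rescaling of an even ternary lattice $P$ such that $\frac12\det P$ has at most one prime divisor. Then $\#X(\mathbb F_q)\ge q+1$.*

*Proof.* The conic $Q=0$ of $P$ has a real point. It has smooth reduction at every prime not dividing $\frac12\det P$. By Hilbert reciprocity and Hasse–Minkowski it has a rational point. Hence $X$ has a genus one fibration over $\mathbb P^1_{\mathbb F_q}$, by the references just given.

If the fibration is quasi-elliptic, every fibre over a rational point has additive type, so its number of points is $1$ modulo $q$.

If it is elliptic, at most 12 fibres are geometrically reducible, since the Euler number is 24. Each other fibre over a rational point has at least $q+1-\lfloor2\sqrt q\rfloor$ points. This gives at least 14 points for $q=13$ and at least 45 for $q=16$. ∎

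## 3. Determinants of rootless lattices

Let $K$ be rootless of rank $k\le21$ and determinant $D$. Put
$$\kappa=14-\frac k2,\qquad C_k=\left(\frac{(2\pi)^\kappa}{24\,\Gamma(\kappa)}\right)^2,\qquad u_\ell=28-k-r_\ell .$$
Then $u_2$ is even, and $C_{k-2}=C_k\,(4\pi/(28-k))^2$. Rounded down, the constants are:

| $k$ | 21 | 20 | 19 | 18 | 17 | 16 | 15 | 14 |
|---|---|---|---|---|---|---|---|---|
| $C_k$ | 60.7 | 117.1 | 195.8 | 289.0 | 381.8 | 456.4 | 498.2 | 500.5 |

The largest of all the $C_k$ is $C_{14}<501$.

**Theorem 3.1.** *Suppose all $u_\ell>0$. Then $D\ge C_k\prod_\ell\delta_\ell^2$, where the numbers $\delta_\ell$ satisfy:*

1. *$\delta_\ell\ge1-\ell^{-\lfloor u_\ell/2\rfloor}$.*
2. *$\delta_2\ge1-2^{-u_2}$ if $K$ does not have type I.*
3. *$\delta_\ell=1+\ell^{-u_\ell/2}$ if the unimodular Jordan component of $K\otimes\mathbb Z_\ell$ has even rank and is nonsplit, provided that $K$ has type I when $\ell=2$.*

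The pairing used in the proof is the one that computes weights of Borcherds products [BK]. Scheithauer and Ma have used it to study reflective modular forms.

*Proof.* By [Ni, Cor. 1.10.2] there is a lattice $L$ of signature $(26-k,2)$ with the discriminant form of $K(-1)$. Let
$$E=\mathfrak e_0+\sum_{\gamma,\ n>0}c(\gamma,n)e^{2\pi in\tau}\mathfrak e_\gamma$$
be the Eisenstein series of weight $\kappa>2$ for its Weil representation. The formula of Bruinier–Kuss [BK] is
$$c(\gamma,n)=-\frac{(2\pi)^\kappa n^{\kappa-1}}{\Gamma(\kappa)\sqrt D}\prod_\ell\delta_\ell(\gamma,n)\le0,$$
where
$$\delta_\ell(\gamma,n)=\lim_{j\to\infty}\ell^{j(1-2\kappa)}\,\#\{x\in L/\ell^jL:\ Q(x+\gamma)\equiv n \bmod \ell^j\}.$$

Let $\Theta$ be the vector-valued theta series of $K$, and let $\Delta$ be the discriminant cusp form. The coefficients $b(\gamma,n)$ of $\Theta/\Delta$ are nonnegative. We have $b(0,-1)=1$, and $b(0,0)=24$ because $K$ is rootless.

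The pairing of $E$ with $\Theta/\Delta$ is a weakly holomorphic form of weight 2 for $\mathrm{SL}_2(\mathbb Z)$. Its constant term therefore vanishes, and so
$$24=\sum_{\gamma,\ n>0}|c(\gamma,n)|\,b(\gamma,-n)\ge|c(0,1)|.$$
This is the stated inequality, with $\delta_\ell=\delta_\ell(0,1)$.

Write $L\otimes\mathbb Z_\ell=L^0\perp L^1(\ell)$ with $L^0$ unimodular of rank $u=u_\ell$. A solution of $Q=1$ modulo $\ell$ with nonzero $L^0$-component is nonsingular, so Hensel's lemma applies to it.

If $\ell$ is odd or $K$ has type I, then $Q$ vanishes modulo $\ell$ on $L^1(\ell)$. Counting points on the quadric gives $\delta_\ell=1\pm\ell^{-\lfloor u/2\rfloor}$. For even $u$, the sign is $+$ exactly when $L^0$ is nonsplit. Over $\mathbb Z_\ell$, the lattices $L$ and $K(-1)$ become isometric after adding hyperbolic planes, which gives (3).

In the remaining case, $Q$ is a nonzero linear form modulo 2 on $L^1(2)$. The nonsingular solutions then contribute $1-2^{-u}$. ∎

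Put $\beta=\prod_{\ell\text{ odd}}\delta_\ell^2$, so that $D\ge C_k\delta_2^2\beta$. The Euler products for $\zeta(3)$ and $\zeta(4)$ give the following bounds, in which $\ell$ ranges over odd primes.

- $\beta>0.903$ if all $u_\ell\ge6$.
- $\beta>0.923$ if, in addition, $u_\ell\ge8$ with at most one exception.
- $\beta>0.971$ if all $u_\ell\ge8$.
- $\beta>0.99$ if all $u_\ell\ge10$.

We use these together with $\ell^{r_\ell}\mid D$. That divisibility also ensures $u_\ell>0$ in every application below.

**Proposition 3.2.** *Let $K$ be rootless.*

*(a) If $k\le17$, then $D\ge0.85\,C_k$, except possibly when $K$ has type I and $(k,D,r_2)$ is $(16,256,8)$, $(17,256,7)$ or $(17,320,5)$.*

*(b) If $k=18$, then $D\ge192$. If $k=19$, then $D\ge128$.*

*(c) Suppose $K=K_X$ and $p\ge5$. Then the exceptions in (a) do not occur. If $k=18$, then $D\ge240$. If $k=19$, then $D\ge168$. If $k=20$, then $q\notin\{13,17,19,23\}$.*

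The resulting bounds $256,192,128$ in ranks $17,18,19$ are attained by the laminated lattices. The corresponding bounds in [AEKS] are $194,134,86$.

*Proof.* (a) Suppose $D<0.85\,C_k$, so $D<426$. If $81\mid D$, then $r_2\le2$, and
$$\delta_2^2\beta>(31/32)^2\cdot0.923>0.85,$$
a contradiction. Hence $\beta>0.971$, which forces $\delta_2<15/16$. So $K$ has type I and $u_2\in\{4,6\}$.

If $u_2=4$, then (1) leaves only the first two exceptions.

If $u_2=6$, then $2^{22-k}\mid D$, so $k\ge14$. Also $D>(7/8)^2\cdot0.971\,C_k>0.743\,C_k$. The only such pairs $(k,D)$ are $(15,384)$, $(16,384)$, $(17,288)$ and $(17,320)$. The first three violate (1).

(b) Suppose $k=18$ and $D<192$. If $u_2\ge6$, then $D>289\,(7/8)^2\cdot0.903>199$. Otherwise $r_2=6$ and $D\le128$, whereas $D>289\,(3/4)^2\cdot0.971>157$.

Suppose $k=19$ and $D<128$. Here $D$ is even. If $u_2\ge6$, the same estimate gives $D>135$. Otherwise $r_2=5$ and $D\le96$, whereas the estimate gives $D>106$.

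(c) Lemma 2.1 excludes the exceptions. It also gives $u_2,u_3\ge6$, and $\delta_2\ge15/16$ for odd $k$.

Suppose $k=18$ and $D<240$. As in (b), $D>199$. By (1), type I with $r_2=4$ is impossible, since $d$ would be 13 or 14. So $\delta_2\ge15/16$, and $\beta>0.923$ gives $D>234$. Then $27\nmid D$, so $\beta>0.971$ and $D>246$, a contradiction.

Suppose $k=19$ and $D\le166$. From $\beta>0.923$ we get $D>158$. If $D\ne162$, then $\beta>0.971$, so $D>167$. If $D=162$, then $K$ does not have type I, so $\delta_2\ge255/256$ and $D>179$. Both are contradictions.

Suppose $k=20$ and $q\in\{13,17,19,23\}$. Then $D\mid4q$ and $D>117.1\,(7/8)^2\cdot0.903>80$, so $D=92$. By (1), $K$ does not have type I. Hence $\delta_2\ge63/64$ and $D>102$, a contradiction. ∎

## 4. Surfaces with $k\le20$

**Proposition 4.1.** *For the following $q$, every K3 surface over $\mathbb F_q$ with $k\le20$ has $e\ge e_0$.*

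| $q$ | 13 | 16 | 17 | 19 | 23 | 27 | 29 | 31 | 32 | 41 | 47 | 49 | 64 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $e_0$ | 99 | 80 | 94 | 98 | 84 | 54 | 58 | 62 | 64 | 82 | 84 | 84 | 64 |

The numbers $w(q)+e_0$ are those in Theorem B.

*Proof.* Suppose $e<e_0$. Then $e\le98$, and $e\le79$ if $p\le3$. We use (3), (4) and Proposition 3.2 throughout.

**Case $k=20$.** Here $e=2q$, so $q\le23$. For $q=16$ the point count would be negative. The other values are excluded by Proposition 3.2(c).

**Case $k=19$.** Here $D\le2e\le8q$. The only possibility left is $q=16$, $e=64$ and $x_1=4$. Then $X$ has exactly one point. But $\operatorname{NS}(X)$ has rank 3, and its determinant is a power of 2 by (3). This contradicts Lemma 2.2.

**Case $k=18$.** Here $D\le4(e-2q)\le16q$, which is impossible for $q=13$. For the other $q$ it gives $e\ge2q+48$, and $e\ge2q+60$ if $p\ge5$. Thus $e\ge e_0$.

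**Case $k\le15$.** The inequality of arithmetic and geometric means gives
$$\Pi\le2q\left(\frac e{qt}\right)^t\quad(k\text{ odd}),\qquad \Pi\le4q\left(\frac{e-2q}{qt}\right)^t\quad(k\text{ even}).\tag{5}$$
These bounds increase with $e$ and decrease with $q$. At $q=13$ and $e=98$ they contradict Proposition 3.2(a):

| $k$ | 15 | 13 | 11 | 9 | 7 | 5 | 3 | 1 |
|---|---|---|---|---|---|---|---|---|
| $\Pi<$ | 413 | 329 | 203 | 103 | 44 | 17 | 6 | 1.6 |
| $0.85\,C_k>$ | 423 | 395 | 277 | 151 | 66 | 23 | 7 | 1.7 |

| $k$ | 14 | 12 | 10 | 8 | 6 | 4 | 2 | 0 |
|---|---|---|---|---|---|---|---|---|
| $\Pi<$ | 328 | 192 | 87 | 33 | 11 | 3 | 1 | 0.2 |
| $0.85\,C_k>$ | 425 | 342 | 211 | 103 | 40 | 13 | 3 | 0.8 |

**Case $k=16$ or $17$.** If $p\le3$, then (5) gives $\Pi<196$. If $p\ge5$ and $q\ge17$, it gives $\Pi<283$. Both are impossible, so $q=13$.

If $k=16$, then $388\le D\le398$. So $r_2\le2$, and $D>456.4\,(31/32)^2\cdot0.971>415$, a contradiction.

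If $k=17$, then $324<D\le\Pi<370$. Hence $D=\Pi$ and $\beta>0.971$.

Suppose first that $K_X$ does not have type I. Then $\delta_2\ge63/64$ gives $D>359$. Thus $r_2\le3$, and $\delta_2\ge255/256$ gives $D>367$. So $D=368=16\cdot23$. But then $\beta>0.99$ gives $D>374$, a contradiction.

So $K_X$ has type I, and $b=D/2$ is even by (1). We have
$$13(x-x_1)(x-x_2)=13x^2-ex+b .$$
The roots are real and at most 4, so
$$4e-208\le b\le \frac{e^2}{52}=4e-208+\frac{(104-e)^2}{52}.$$
Since $b\ge164$, we get $e\ge93$. Hence $b=4e-208$, unless $(e,b)=(93,166)$. In that exceptional case $D=332$ and $r_2=1$, whereas $D>381.8\,(31/32)^2\cdot0.971>347$.

Therefore exactly one $x_i$ equals 4, and $\operatorname{NS}(X)$ has rank 3. By Lemma 2.1(2), $\operatorname{NS}(X)=P(2)$ with $P$ even. By (3), $\det P\le104-e\le11$. Lemma 2.2 now gives at least 14 points, so $e\ge104$, a contradiction. ∎

## 5. Supersingular surfaces with prescribed Frobenius

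A *supersingular lattice* is a lattice $S$ of signature $(1,21)$ with $V=S^*/S\cong\mathbb F_p^{2\sigma}$ and $1\le\sigma\le10$, which has type I if $p=2$. These are the Néron–Severi lattices of supersingular K3 surfaces, and $S$ is determined by $(p,\sigma)$. Moreover
$$S\otimes\mathbb Z_p=S^0\perp S^1(p),$$
with both $S^i$ even, unimodular and nonsplit [RS]. In particular, $pQ$ is a nonsplit quadratic form on $V$.

Let $F$ act on $\overline V=V\otimes\overline{\mathbb F}_p$ by the $p$-th power on scalars. A totally singular subspace $\mathcal P\subset\overline V$ of dimension $\sigma$ is *strictly characteristic* if $\dim(\mathcal P+F\mathcal P)=\sigma+1$ and $\mathcal P\cap V=0$. The last condition is equivalent to $\sum_iF^i\mathcal P=\overline V$.

We use the following theorem. It is due to Ogus [Og] for $p\ge5$, Bragg–Lieblich [BL] for $p=3$, and Rudakov–Shafarevich [RS] for $p=2$. The case $p=2$ is needed only to construct surfaces over $\mathbb F_{2^a}$ with $a\ge7$.

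**Torelli theorem.** *A supersingular K3 surface over $\overline{\mathbb F}_p$ has a period, which is a strictly characteristic subspace. Its formation is compatible with isomorphisms and with automorphisms of the ground field. Every pair $(S,\mathcal P)$ occurs. An isometry of Néron–Severi lattices that preserves periods and ample cones is induced by an isomorphism.*

**Proposition 5.1.** *Let $S$ be a supersingular lattice with $2\sigma\le a+1$. Let $\phi$ be an involution of $S$ whose $(-1)$-eigenlattice is the negative of a rootless lattice. Suppose $-\phi$ acts on $V$ as the identity if $a$ is even, and as a reflection if $a$ is odd. Then $(S,\phi)$ is the geometric Néron–Severi lattice, with its Frobenius action, of a K3 surface over $\mathbb F_q$.*

*Proof.* Put $\tau=(-\phi)F^a$. We first find a $\tau$-stable strictly characteristic subspace. The induction follows Ogus's description of period spaces by iterated $\mathbb P^1$-bundles.

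By Witt's theorem, $V$ is an orthogonal sum of one anisotropic plane and some hyperbolic planes, with $-\phi$ trivial on the hyperbolic planes. Over $\overline{\mathbb F}_p$ the anisotropic plane has two singular lines. Both $F$ and any reflection exchange them, so $\tau$ fixes each.

Suppose a suitable $\mathcal P'$ has been found for a summand $V'$ of dimension $2s<2\sigma$. Adjoin a hyperbolic pair $v,v'$. For $b\in\overline{V'}$, let $E_b$ be the Eichler isometry
$$v\mapsto v,\qquad v'\mapsto v'+b-Q(b)v,\qquad x\mapsto x-(x,b)v\quad(x\in\overline{V'}).$$
Here $Q$ denotes the quadratic form on $\overline V$. We have $E_bE_c=E_{b+c}$, and $E_c$ preserves $\mathcal P'+\langle v'\rangle$ when $c\in\mathcal P'$.

A $\tau$-stable subspace of dimension $j$ has $q^j$ fixed vectors. Hence the $\tau$-fixed $b$ satisfying $Fb-b\in\mathcal P'+F\mathcal P'$ form a group of order at least $q^{s+1}$. At most $p^{2s}q^s$ of them lie in $V'+\mathcal P'$. Since $q>p^{2s}$, we can choose such a $b$ outside $V'+\mathcal P'$. Put
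$$\mathcal P=E_b(\mathcal P'+\langle v'\rangle).$$

This subspace is totally singular and $\tau$-stable. Choose $b'\in(b+\mathcal P')\cap(Fb+F\mathcal P')$. Then
$$\mathcal P+F\mathcal P=E_{b'}(\mathcal P'+F\mathcal P'+\langle v'\rangle),$$
which has dimension $s+2$. A nonzero $\mathbb F_p$-rational vector of $\mathcal P$ would force either $b\in V'+\mathcal P'$ or $\mathcal P'\cap V'\ne0$. This completes the induction.

Let $Y$ have the resulting period $\mathcal P\subset\overline V$. A general $\phi$-fixed vector of positive norm is orthogonal to no $(-2)$-vector. The Weyl group acts trivially on $V$, so we may choose the marking of $Y$ to make such a vector ample.

The conjugate of $Y$ under $x\mapsto x^q$ has the same ample cone, and it has period $F^a\mathcal P=\phi\mathcal P$. So $\phi$ is induced by an isomorphism between $Y$ and its conjugate.

Choose a model of $Y$ over a finite field over which this isomorphism and all line bundles are defined. An iterate of the isomorphism is an automorphism of that model fixing a polarization, so it has finite order. We therefore have a continuous descent datum to $\mathbb F_q$. It is effective because $Y$ is projective. ∎

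A *$q$-pair* is a supersingular lattice $S$ with $2\sigma\le a+1$, together with $h\in S$ such that

- $h^2=2$ if $a$ is even;
- $h^2=2p$ and $h\in pS^*$ if $a$ is odd.

Then $(h,S)=\mathbb Z$ or $p\mathbb Z$ respectively, and $\det h^\perp=2p^{2\sigma}$ or $2p^{2\sigma-1}$. The Jordan splitting at $p$ can be chosen with $h\in S^0$ or $h\in S^1(p)$ respectively. By Witt's theorem over the rings $\mathbb Z_\ell$, the genus of $h^\perp$ depends only on $p$, $\sigma$ and $h^2$.

Call the pair *extremal* if $h^\perp(-1)$ is rootless. Write $s_h$ for the reflection in $h$.

**Corollary 5.2.** *We have $m(q)=w(q)$ if and only if an extremal $q$-pair exists.*

*Proof.* Given an extremal pair, apply Proposition 5.1 to $\phi=-s_h$.

Conversely, suppose $k=21$. Then $X$ is supersingular and $\phi=-s_h$ with $h$ primitive. Integrality of $s_h$ gives $2h/h^2\in S^*$. So either $h^2=2$, or $h^2=2p$ and $h\in pS^*$. By Artin–Tate, $2^{21}q/h^2$ is a square, which matches these cases with the parity of $a$. Finally $D\mid2q$ gives $2\sigma\le a+1$. ∎

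Call a positive definite ternary lattice $T$ *adapted* in the following cases.

| | $a$ odd | $a$ even |
|---|---|---|
| $p$ odd | $\det T=2p$ | $A_T\cong\mathbb Z/2\times(\mathbb Z/p)^2$ |
| $p=2$ | $T=A_3$ | $T=A_1^3$ |

Positive definite even ternary lattices have determinant at least 4. So every embedding of an adapted $T$ in a Niemeier lattice is primitive.

**Lemma 5.3.** *Let $T$ be adapted.*

*(a) The lattices $h^\perp(-1)$, for $q$-pairs with $\sigma=1$, are exactly the complements $K_0=T^\perp$ of $T$ in Niemeier lattices, including the Leech lattice.*

*(b) Let $2s+1\le a$, and let $y_1,\dots,y_s\in K_0$ satisfy $Q(y_i)\equiv(y_i,y_j)\equiv0\pmod p$. Then*
$$\{x\in K_0:\ (x,y_i)\equiv0 \bmod p\text{ for all }i\}$$
*is $h^\perp(-1)$ for some $q$-pair.*

*Proof.* (a) We glue $K_0(-1)$ to $\mathbb Zh$ along $h/2$.

For odd $p$, the conic of $T$ is smooth modulo 2. So $T\otimes\mathbb Z_2\cong U\perp\langle-\det T\rangle$, where $U$ is the hyperbolic plane. Thus the element of order 2 in $A_T$ has norm $-h^2/4$ modulo 2. For $A_3$ and $A_1^3$, use the elements of norm $1$ and $3/2$ respectively.

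The resulting overlattice $S_1$ has discriminant group $\mathbb F_p^2$. When $p=2$, its three nonzero classes have norm 1, so it has type I. Hence $(S_1,h)$ is a $q$-pair.

Conversely, the genus of $h^\perp$ is determined. So $h^\perp(-1)$ always glues with $T$ to an even unimodular lattice of rank 24.

(b) Let $S=\{x\in S_1:(x,y_i)\equiv0 \bmod p\text{ for all }i\}$. Then $S^*=S_1^*+\sum\mathbb Z\,y_i/p$. The hypotheses give $pS^*\subset S$, and type I if $p=2$. Finally $\sigma\le s+1$ and $h\in S$. ∎

## 6. Ternary lattices in the Leech lattice

We use three classical results.

- **Selling reduction** [CS2]. A positive definite integral ternary lattice is $\mathbb Z^4/\mathbb Z(1,1,1,1)$ with norm $\sum(x_i-x_j)^2$, summed over the edges of a multigraph on four vertices.
- **Mordell–Ko** [Ko]. A positive semidefinite ternary form with integral Gram matrix is a sum of six squares of integral linear forms.
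- **Dias da Silva–Hamidoune** [DH]. For $B\subset\mathbb F_\ell$, sums of three distinct elements of $B$ take at least $\min(\ell,3|B|-8)$ values.

**Theorem 6.1.** *Every rootless even ternary lattice $T$ embeds in the Leech lattice.*

*Proof.* The lattice $N(D_{24})$ has Weyl vector $\rho=(0,1,\dots,23)$. The Leech lattice is $z^\perp/\mathbb Zz$ for the isotropic vector $z=(\rho,46,47)$ of $N(D_{24})\perp U$ [Bo, §2.7]. It therefore contains
$$\Big\{x\in\mathbb Z^{23}:\ \sum x_i\equiv0 \bmod 2,\quad \sum i\,x_i\equiv0\bmod 47\Big\}.$$

So it suffices to write $x^2=\sum L_i(x)^2$ with integral linear forms $L_i$ on $T$, and to find labels $c_i\in\mathbb F_{47}^\times$ with
$$c_i\ne\pm c_j\quad(i\ne j),\qquad \sum c_iL_i\equiv0\pmod{47}.$$
Indeed, after sign changes the labels are distinct elements of $\{1,\dots,23\}$. The parity condition holds because $T$ is even.

Take a Selling graph of $T$. The size of a cut is the norm of a nonzero vector, so it is at least 4.

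While two vertices are joined by at least three edges, do the following. Set three of those edges aside as a *triple*, put the others in a *pool*, and identify the two vertices. We end with a graph $G'$ whose edge multiplicities are at most 2 and whose cuts have size at least 4. It has 4, 3 or 1 vertices.

Let $T'\subset T$ be the lattice of functions on the vertices of $G'$, modulo constants. Rewrite the pool, if it is nonempty, as a sum of six squares. These six forms vanish on $T'$. Together with the triples and the edges of $G'$, we have at most 15 forms.

*Labels on $G'$.* Orient parallel edges alike. We seek an $\mathbb F_{47}$-flow on the underlying simple graph that is nowhere zero and whose values on the edges of multiplicity one are distinct up to sign. This means avoiding at most 36 linear equations. None holds identically, since that would give a cut of $G'$ of size at most 2. As $36<47$, such a flow exists.

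On each double edge, split the flow value $f$ as $c+c'$. We must avoid $c\in\{0,f,f/2\}$, and neither label may equal a previous label up to sign. There are at most ten previous labels, so at most 43 values of $c$ are excluded. After this, $\sum c_iL_i$ vanishes on $T'$ modulo 47.

*The other labels.* Give the pool any unused labels. Then undo the identifications in reverse order.

At each step, the three forms of the triple, suitably oriented, restrict to the same primitive form $L$ on the enlarged sublattice. The current sum vanishes on $\ker L$, so it equals $-fL$ for some $f\in\mathbb F_{47}$.

At most twelve labels have been used. So at least 21 nonzero residues differ from $f$ and from all used labels up to sign. Three distinct such residues sum to $f$, by [DH]. No two of them are opposite, since the third is not $f$. Use them to label the triple. ∎

## 7. Constructions

### 7.1. Extremal pairs with $\sigma=1$

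Let $p\ge5$. Let $\mathcal O$ be the endomorphism ring of a supersingular elliptic curve $E$ over $\overline{\mathbb F}_p$, and let $\mathfrak P$ be its two-sided ideal of norm $p$. Consider the trace-zero parts of $\mathfrak P$ and $\mathcal O$, with quadratic forms $\mathrm{nrd}/p$ and $\mathrm{nrd}$ respectively.

Away from $p$, each is $\mathfrak{sl}_2(\mathbb Z_\ell)$ with a unit multiple of the determinant form. At $p$, their elementary divisors are $(1,1,p)$ and $(1,p,p)$. So they are adapted for odd and even $a$ respectively.

A root of the first is an endomorphism of degree $p$, which forces $j(E)\in\mathbb F_p$. By Ogg [Ogg], some supersingular $j$-invariant lies outside $\mathbb F_p$ unless $p\le31$ or $p\in\{41,47,59,71\}$.

A root of the second is an automorphism of order 4, which forces $j(E)=1728$. Another supersingular $j$-invariant exists unless $p=7$.

Theorem 6.1 and Lemma 5.3(a) give an extremal pair whenever we obtain a rootless $T$ in this way.

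For $p=59$ and $p=71$, take $T=\langle2\varepsilon_1,2\varepsilon_2,v\rangle\subset N(A_1^{24})$, where $v=(1,0,v_3,\dots,v_{24})$ reduces to a word of weight 16. Then $\det T=2\sum_{i\ge3}v_i^2$. Take two of the fifteen odd $v_i$ equal to 3 and the other thirteen equal to 1. Take the seven even $v_i$ equal to 2. The sum is then 59, and changing one 2 to 4 gives 71. None of these $v_i$ vanishes, so $T^\perp$ is rootless.

This covers even $a$ when $p=5$ or $p\ge11$. It covers odd $a$ when $p\in\{37,43\}$ or $p\ge53$.

### 7.2. Extremal pairs with $\sigma>1$

We apply Lemma 5.3(b). The $y_i$ must be chosen so that no root of $K_0$ is orthogonal to all of them modulo $p$.

**The case $p\ge5$, $a\ge3$.** Suppose first that $p\ge7$, and take any adapted $T$. Its Selling graph has even degrees. So the edges of odd multiplicity form a triangle, a 4-cycle or the empty graph. Removing one copy of each leaves twice an integral form. By Mordell–Ko,
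$$T\subset A_3\perp A_1^6\subset A_3^4\subset N(A_3^8).$$

For $p=5$ only odd $a$ remains. Let $T\subset N(A_2^{12})$ be spanned by one component and a glue vector of norm 4 that is nonzero on it. Then $\det T=3(4-\frac23)=10$.

In both cases the Coxeter number is less than $p$, and at least four components are orthogonal to $T$. Let $\rho_j$ be the Weyl vectors of all the components of the root system of $K_0$. Put $y=\sum2t_j\rho_j$, with integers $t_j$ prime to $p$.

For a root $r$ in the $j$-th component, $(y,r)=2t_j\operatorname{ht}(r)\not\equiv0 \pmod p$. On the four full components, $(2\rho_j)^2$ is 20 or 8 respectively, which is prime to $p$. By Cauchy–Davenport, every element of $\mathbb F_p$ is a sum of four nonzero squares. So we can arrange $y^2\equiv0\pmod p$.

**The case $p=3$, $a\ge5$ odd.** Take $T=A_2\perp A_1\subset N(A_2^{12})$. Then $K_0$ has root system $A_2^{10}$. Choose a root $r_j$ in each component. No root of $A_2$ is orthogonal to another modulo 3, so we may take
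$$y_1=r_1+\dots+r_9,\qquad y_2=r_1-r_2+r_{10}.\tag{6}$$

**The case $p=3$, $a\ge4$ even.** Take $T=A_2\perp\mathbb Zv\subset N(A_2^{12})$, where $v$ is a glue vector of weight 9 and norm 6. Then $K_0$ has root system $A_1^9A_2^2$. Choose a root $r_j$ in each of its eleven components.

The form on $K_0/3K_0$ has rank 19. On the orthogonal complement of the $r_j$ it has rank 8. Orthogonality to all roots imposes two further linear conditions, which leave rank at least 4. So some $y'\in K_0$ is orthogonal to all roots modulo 3 and has $y'^2\equiv2 \pmod 3$. Take $y=y'+\sum r_j$.

**The case $p=2$, $a\ge7$.** For odd $a$, let $T$ be a component of $N(A_3^8)$. For even $a$, embed $A_1^3$ in three different components of $N(A_2^{12})$. The root system of $K_0$ is then $A_3^7$ or $A_2^9$.

Choose a copy of $A_2$ in each component. Every root of the component has odd product with some vector of this copy.

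For each component choose a surjection $\pi_j:\mathbb F_2^3\to A_2/2A_2$. Since there are 7 or 9 components, we can arrange that each of the seven possible kernels occurs an odd number of times.

The form $Q$ equals 1 on every nonzero class of $A_2/2A_2$. Therefore $\sum_jQ(\pi_j\xi)=0$ for every $\xi\in\mathbb F_2^3$. Take $y_1,y_2,y_3$ to be lifts of $\sum_j\pi_j\xi$, with $\xi$ running through a basis.

By Corollary 5.2, Sections 7.1 and 7.2 prove the "if" part of Theorem A.

### 7.3. The fields with 27, 29 and 41 elements

We construct surfaces with $k=20$. By (4) they have $q^2-18q+1$ points, namely 244, 320 and 944.

For $q=27$, use only the vector $y_1$ of (6). This gives a $q$-pair for which $h^\perp(-1)$ has root system $A_2$. If $r$ is one of these roots, then $\phi=-s_hs_r$ satisfies the hypotheses of Proposition 5.1.

Now let $q=p\in\{29,41\}$. The Leech lattice contains the vectors of $N(A_1^{24})$ whose coordinate sum is divisible by 4 [CS, Ch. 4]. Number the coordinates so that $\{1,\dots,8\}$ is an octad. Let $J$ be spanned by
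$$\varepsilon_1+\dots+\varepsilon_8,\qquad 2(\varepsilon_1+\varepsilon_9),\qquad 2(\varepsilon_9+\varepsilon_{10}),$$
together with $2(\varepsilon_{10}+\varepsilon_{11})$ if $p=29$, or $2(\varepsilon_2+\varepsilon_{11})$ if $p=41$.

Its determinant is $32(4-\frac38)=116$ or $48(4-\frac7{12})=164$, so it equals $4p$. A quaternary lattice of minimum at least 4 has determinant at least 64, so $J$ is primitive in the Leech lattice.

The first two generators span $U$ over $\mathbb Z_2$. The last three span a totally singular subspace modulo 2, which contains the two-dimensional radical. Hence $J\otimes\mathbb Z_2\cong U\perp P'(2)$, where $P'$ is even and unimodular with Gram determinant $-p$.

That determinant determines $P'$. So $P'$ and $P'(-1)$ are both isometric to $P\otimes\mathbb Z_2$, where
$$P=\begin{pmatrix}2&1\\1&(1-p)/2\end{pmatrix}.$$
Glue $P(2)$ to $J^\perp(-1)$ along the 2-parts of their discriminant groups. This gives a supersingular lattice with $\sigma=1$. The involution $(1,-1)$ preserves it and acts on $V$ as a reflection. Proposition 5.1 applies.

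## 8. Nonexistence of extremal pairs

For $q\le19$ we have $w(q)<0$, so no extremal pair exists. It remains to treat
$$q\in\{23,27,29,31,32,41,47,49,64\}.$$
Suppose an extremal pair exists, and put $K=h^\perp(-1)$.

### 8.1. The cases $q=27$ and $q=32$

Here $h\in S^1(p)$. So the unimodular component of $K\otimes\mathbb Z_p$ is nonsplit of rank $22-2\sigma$, and $K$ has type I if $p=2$. Theorem 3.1(3) gives $\delta_p=1+p^{\sigma-4}$.

For $q=27$ we have $D\in\{6,54\}$, so $K$ does not have type I. Then
$$D>60.7\,(63/64)^2\prod_{\ell\ge5}(1-\ell^{-3})^2>57,$$
a contradiction.

For $q=32$ we have $D=4^\sigma$ with $\sigma\le3$. This contradicts $D>60.7\cdot0.903\,(1+2^{\sigma-4})^2$.

### 8.2. The case $q=64$

Here $\sigma\le3$. Choose totally singular subspaces $I,I'\subset V$ of dimension $\sigma-1$ that pair perfectly. The overlattice defined by $I$ has Artin invariant 1. By Lemma 5.3(a), it gives $K\subset K_0=(A_1^3)^\perp$ in a Niemeier lattice $N$.

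Since $(h,S)=\mathbb Z$, the space $I'$ is generated by the classes of two vectors $y/2,y'/2\in S^*\cap h^\perp$, possibly zero. Then
$$K=\{x\in K_0:\ (x,y)\text{ and }(x,y')\text{ are even}\}.$$
By type I, each $z\in\{y,y',y+y'\}$ has $z^2\equiv0\pmod4$.

Reduce (2) modulo 8, grouping the roots in pairs $\pm r$. It shows that the number of roots of $N$ having odd product with $z$ is divisible by 8. A root has odd product with either none or exactly two of the three vectors $z$. Hence the set $R$ of roots having even product with both $y$ and $y'$ satisfies $|R|\equiv0\pmod4$.

The group generated by $-1$ and the three reflections of $A_1^3$ preserves $R$. It acts by independent sign changes on the three copies of $A_1$ and on $K_0$. So an orbit has size divisible by 4 unless it lies in one of these four summands.

Since $K$ is rootless, no element of $R$ lies in $K_0$. There are thus exactly three orbits of size 2. So $|R|\equiv2\pmod4$, a contradiction.

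### 8.3. The remaining six cases

Here $\sigma=1$. By Lemma 5.3(a), $K=T^\perp$ in a Niemeier lattice $N$, for any adapted $T$ we choose. Take the Gram matrices
$$\begin{pmatrix}2&1&0\\1&2&1\\0&1&\frac{2p+2}3\end{pmatrix},\qquad\begin{pmatrix}2&0&0\\0&2&1\\0&1&16\end{pmatrix},\qquad\begin{pmatrix}2&1&0\\1&4&0\\0&0&14\end{pmatrix}$$
for $q\in\{23,29,41,47\}$, $q=31$ and $q=49$ respectively.

Let $B=\langle x,y\rangle$ be spanned by the first two basis vectors. Let $v$ be the projection of the third to $B^\perp$. Then $v^2=2p/3$, $31/2$ or $14$ respectively.

Let $R$ be the set of roots of $N$ orthogonal to $B$. Let $n=|R|$, and let $\rho$ be its Weyl vector. Since $K$ is rootless, $v$ has nonzero integral product with every element of $R$. So $v^2\ge\rho^2$.

If the components of $R$ have ranks $k_i$ and Coxeter numbers $c_i$, then Cauchy–Schwarz gives
$$v^2\ge\rho^2=\frac1{12}\sum k_ic_i(c_i+1)\ge\frac{n(n+22)}{264}.\tag{7}$$

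Let $c$ be the Coxeter number of $N$. We claim that, in the three cases,
$$n\ge18c+12,\qquad n\ge16c+12,\qquad n\ge14c+4.\tag{8}$$
For the middle bound, (2) shows that each root is non-orthogonal to exactly $4c-6$ roots. For the other two, sum $(r,x)^2+(r,y)^2+(r,x-y)^2$ over all roots $r$. The total is $12c$ or $20c$. The summand is at least 2 outside $R$, and it equals 6 on the roots of $B$. This proves (8).

**The cases $q=23,29,41,47$.** Here $v^2\le94/3$, and $c\ge3$ because $N$ contains $A_2$. If $c\ge4$, then (7) and (8) give $v^2>33$. So $N=N(A_2^{12})$.

Each of the eleven components of $v$ is a regular vector of $A_2^*$. It has norm at least 2, and at least $14/3$ if it lies outside $A_2$. Since $v^2\notin\mathbb Z$, the glue word is nonzero, so at least five of these components lie outside $A_2$. Thus $v^2\ge5\cdot\frac{14}3+6\cdot2=\frac{106}3$, a contradiction.

**The case $q=31$.** If $c\ge3$, then $v^2>18$. So $N=N(A_1^{24})$, and 31 is the sum of the squares of the 22 nonzero entries of $v$. These are not all odd, so the Golay word has weight at most 16. At least six of the entries are therefore even. The sum is then at least $16+24=40$, a contradiction.

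**The case $q=49$.** If $c\ge4$, then $v^2>18$, a contradiction.

If $c=3$, then $y$ is either a glue vector of weight 6 or a sum of roots from two components. So $R$ is $A_1^5A_2^6$ or $A_2^{10}$. In either case $\rho^2\ge29/2>14$, a contradiction.

If $c=2$, we may take $x=2\varepsilon_1$ and let $y$ be the indicator vector of an octad $O$ containing 1. The vector $v\in N$ satisfies
$$v_1=0,\qquad\sum_{i\in O}v_i=0,\qquad\sum v_i^2=28,$$
and its sixteen entries outside $O$ are nonzero.

Suppose $v$ has $\mu$ odd entries inside $O$ and $\nu$ even entries outside $O$. Then $16+\mu+3\nu\le28$. Its Golay word has weight at most 16, so $\mu\le\nu$. Hence $\mu+\nu\le6$.

Adding the complement of $O$ to this word gives a word of weight $\mu+\nu$. So $\mu=\nu=0$. The sixteen odd entries now contribute $0$ modulo 8 to $\sum v_i^2$. So do the even entries, because their sum is zero. This contradicts $\sum v_i^2=28$.

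### 8.4. Conclusion

By Corollary 5.2, this section proves the "only if" part of Theorem A. It also shows that $k\le20$ for every K3 surface over the thirteen fields of Theorem B. Proposition 4.1 then gives all the lower bounds in Theorem B, and Section 7.3 gives the three equalities. ∎

## References

[AEKS] A. Auel, P. Engel, K. Kedlaya, S. Shaikh, *Pointless K3 surfaces over finite fields*, arXiv:2611.08356.

[AS] A. Auel, S. Shaikh, *A cyclotomic Artin–Tate formula and sphere packing for K3 surfaces*, arXiv:2611.13468.

[BK] J. H. Bruinier, M. Kuss, *Eisenstein series attached to lattices and modular forms on orthogonal groups*, Manuscripta Math. 106 (2001).

[BL] D. Bragg, M. Lieblich, *Twistor spaces for supersingular K3 surfaces*, arXiv:1804.07282.

[Bo] R. Borcherds, *The Leech lattice and other lattices*, thesis, arXiv:math/9911195.

[BT] S. Brandhorst, Y. Takada, *Pointless K3 surfaces over finite fields*, arXiv:2611.06366.

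[CS] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[CS2] J. H. Conway, N. J. A. Sloane, *Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices*, Proc. Roy. Soc. London A 436 (1992).

[DH] J. A. Dias da Silva, Y. O. Hamidoune, *Cyclic spaces for Grassmann derivatives and additive theory*, Bull. London Math. Soc. 26 (1994).

[Ko] C. Ko, *On the representation of a quadratic form as a sum of squares of linear forms*, Quart. J. Math. 8 (1937).

[LLR] Q. Liu, D. Lorenzini, M. Raynaud, *On the Brauer group of a surface*, Invent. Math. 159 (2005).

[Ni] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[Og] A. Ogus, *Supersingular K3 crystals*, Astérisque 64 (1979); *A crystalline Torelli theorem for supersingular K3 surfaces*, Progr. Math. 36 (1983).

[Ogg] A. Ogg, *Automorphismes de courbes modulaires*, Séminaire Delange–Pisot–Poitou 16 (1974/75).

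[RS] A. N. Rudakov, I. R. Shafarevich, *Surfaces of type K3 over fields of finite characteristic*, J. Soviet Math. 22 (1983).
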